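\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\grad}{grad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Bottom of spectrum of covering spaces and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a closed, negatively curved, locally symmetric manifold, the formula of Elstrodt, Patterson, Sullivan and Corlette expresses the bottom of the spectrum of each covering space through the critical exponent of its fundamental group. We prove a converse: if a closed, negatively curved manifold admits any formula of this kind, then it is locally symmetric. We also prove, without curvature assumptions, that the bottoms of the spectra of the covering spaces of a closed manifold with torsion-free, non-elementary hyperbolic fundamental group determine its marked stable length spectrum. On a surface of genus at least two, they determine the Riemannian metric.
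\end{abstract}

\section{Introduction}

A recurring theme in the spectral theory of Riemannian coverings is the relation between the bottom of the spectrum and exponential growth. Let $M$ be a closed Riemannian manifold with universal covering space $X$ and fundamental group $\Gamma$. To a subgroup $H$ of $\Gamma$ one associates the bottom $\lambda_0(X/H)$ of the spectrum of the Laplacian, and the critical exponent $\delta(H)$ of the series $\sum_{h\in H}e^{-s\,d(o,ho)}$, where $o\in X$. The number $\mu=\delta(\Gamma)$ is the exponential volume growth of $X$. If $M$ is negatively curved and locally symmetric, then
\begin{equation}\label{EPS}
\lambda_0(X/H)=\begin{cases}\mu^2/4&\text{if }\delta(H)\le\mu/2,\\ \delta(H)(\mu-\delta(H))&\text{if }\delta(H)\ge\mu/2,\end{cases}
\end{equation}
by work of Elstrodt, Patterson, Sullivan \cite{Sul} and Corlette \cite{Cor}.

In variable curvature, spectrum and growth still obey parallel theorems. For instance, Sambusetti \cite{Sam} proved that $X$ is the only normal covering space of a closed, negatively curved manifold with maximal volume growth. Polymerakis \cite{Pol} proved that it is the only one with maximal bottom of spectrum. As noted in \cite{Pol}, the second statement follows from the first for locally symmetric spaces, while its general proof is independent of growth. One may ask whether growth governs the bottom of the spectrum on any other negatively curved manifold.

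It is known that the particular formula (\ref{EPS}) cannot persist. By Ledrappier \cite{Led}, the equality $\lambda_0(X)=\mu^2/4$ forces $M$ to be asymptotically harmonic, and hence locally symmetric \cite{FL,BFL,BCG}. That argument treats the equality case of a sharp inequality, and does not apply to other relations between the two invariants. Our first result excludes all of them. By a \emph{Schottky subgroup} we mean a finitely generated, free, quasiconvex subgroup of infinite index. By a \emph{surface of higher genus} we mean a closed, orientable surface of genus at least two, with an arbitrary Riemannian metric.

\begin{theorem}\label{main}
Let $M$ be a closed, negatively curved manifold, or a surface of higher genus. Then the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $M$ is locally symmetric.
\item Any subgroups $A,B$ of $\Gamma$ with $\delta(A)=\delta(B)$ satisfy $\lambda_0(X/A)=\lambda_0(X/B)$.
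\item Any Schottky subgroups $A,B$ of $\Gamma$ with $\delta(A)<\delta(B)$ satisfy $\lambda_0(X/A)\ge\lambda_0(X/B)$.
\end{enumerate}
\end{theorem}

An example will show that, in higher dimensions, hyperbolicity of $\Gamma$ is not sufficient here. In the opposite direction, the bottoms of the spectra, taken together, do determine the large scale geometry of $X$, and for this hyperbolicity suffices. Denote by $\ell(\gamma)=\lim_k d(o,\gamma^ko)/k$ the stable length of $\gamma\in\Gamma$. In negative curvature this is the length of the corresponding closed geodesic, and we write $J(\gamma)$ for the logarithm of the unstable Jacobian of the geodesic flow over this period.

\begin{theorem}\label{length}
Let $M,M'$ be closed Riemannian manifolds whose fundamental groups are identified with a torsion-free, non-elementary hyperbolic group $\Gamma$. Suppose that $\lambda_0(X/H)=\lambda_0(X'/H)$ for any Schottky subgroup $H$ of $\Gamma$. Then $\ell=\ell'$. If both manifolds are negatively curved, then also $J=J'$.
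\end{theorem}

Otal \cite{Ota} and Croke \cite{Cro} showed that the marked length spectrum determines a negatively curved surface. This fails for general metrics, which may have open sets avoided by all minimizing closed geodesics. The bottoms of the spectra do not have this defect.

\begin{theorem}\label{isometry}
In the situation of Theorem \ref{length}, suppose that $M$ and $M'$ are surfaces of higher genus, or that they are negatively curved and one of them is locally symmetric. Then they are isometric.
\end{theorem}

The proofs use the exponential rate of decay $\ell_\lambda(\gamma)$ of the Green function of $\Delta-\lambda$ along the powers of $\gamma$, where $\lambda<\lambda_0(X)$. We construct a Schottky subgroup $H$ with $\lambda=\lambda_0(X/H)<\lambda_0(X)$. We then show that adding a free generator $\gamma^k$ to $H$ lowers the bottom of the spectrum by an amount comparable to $e^{-k\ell_\lambda(\gamma)}$. Finally, $\ell_\lambda(\gamma)$ is analytic in $\lambda$, and its behavior as $\lambda\to-\infty$ gives $\ell(\gamma)$ and $J(\gamma)$.

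This also bears on the conjectures of Sullivan and Kaimanovich--Ledrappier. They predict that harmonic measure is singular to the visual and the Patterson--Sullivan measure, unless $M$ is locally symmetric (cf.\ \cite{Led}, and \cite{Fox} for a recent related result). Equivalently, $\ell_0$ should be proportional neither to $J$ nor to $\ell$. We obtain the corresponding statement for $\Delta-\lambda$, up to a discrete set of $\lambda$.

\begin{theorem}\label{green}
Let $M$ be closed, negatively curved and not locally symmetric, and let $\lambda_1<\lambda_0(X)$. Then, for all but finitely many $\lambda\in(-\infty,\lambda_1]$, the function $\ell_\lambda$ is proportional neither to $\ell$ nor to $J$.
\end{theorem}

We are not able to exclude $\lambda=0$ from the exceptional set, so the original conjectures are not settled here. Nor do we prove Theorem \ref{isometry} for all negatively curved manifolds; by Theorem \ref{length}, this would follow from the conjecture of Burns and Katok on the marked length spectrum.

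In dimensions at least three, the last step of Theorems \ref{main} and \ref{green} uses the solution of Katok's entropy conjecture in the recent preprint \cite{OAI}. Independently of it, we prove that (ii), (iii), or the failure of the conclusion of Theorem \ref{green}, implies that the Liouville measure has maximal entropy. Theorems \ref{length} and \ref{isometry} do not use \cite{OAI}.

Section \ref{Prel} collects facts on Green functions and Schottky subgroups. Section \ref{Green} deals with the functions $\ell_\lambda$, and Section \ref{Spectrum} with the spectrum of Schottky covering spaces. The theorems are proved in Section \ref{Rigidity}, which ends with two examples.

\section{Preliminaries}\label{Prel}

From now on, $M$ is a closed, connected Riemannian manifold whose fundamental group $\Gamma$ is torsion-free, non-elementary and hyperbolic. Then $X$ is Gromov hyperbolic, and we denote by $\bar X=X\cup\partial X$ its compactification. Any $\gamma\ne e$ has an attracting and a repelling fixed point $\gamma^\pm\in\partial X$. We use the non-negative Laplacian, fix $o\in X$, and write
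\[
|g|=d(o,go),\qquad \lambda_0(H)=\lambda_0(X/H),\qquad \lambda_*=\lambda_0(X).
\]
The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

The number $\lambda_0(H)$ is the largest $\lambda$ for which $\Delta-\lambda$ has a positive $H$-invariant supersolution \cite{Sul}. In particular, it does not increase when $H$ is enlarged. We have $\lambda_*>0$ by Brooks \cite{Bro}. Amenable coverings preserve the bottom of the spectrum \cite{BMP}, so $\lambda_0(H)=\lambda_*$ for cyclic $H$, and $\lambda_0([\Gamma,\Gamma])=0$.

Let $p_t$ be the heat kernel of $X$. The Green function
\[
G_\lambda(x,y)=\int_0^\infty e^{\lambda t}p_t(x,y)\,dt
\]
is finite off the diagonal and locally integrable for $\lambda<\lambda_*$. This is also true for $\lambda=\lambda_*$ (compare \cite[Lemma 2.1]{LL}). Otherwise, the positive solution of $\Delta f=\lambda_*f$ would be unique up to scale \cite{Sul}. It would then be invariant under $[\Gamma,\Gamma]$, contradicting $\lambda_0([\Gamma,\Gamma])=0$.

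Set $w_\lambda(g)=G_\lambda(o,go)$ for $g\neq e$, and $w_\lambda(e)=1$. Then $w_\lambda(g^{-1})=w_\lambda(g)$, and $\log w_\lambda(g)$ is convex and non-decreasing in $\lambda$. By the Cheng--Yau estimate, $\log G_\lambda$ has bounded gradient at any fixed positive distance from the diagonal; we refer to this as the Harnack inequality. Moreover, $G_\lambda(\cdot,y)$ is minimal: a positive supersolution which dominates it on a sphere about $y$ also dominates it outside this sphere. These two facts give the standard inequality
\begin{equation}\label{super}
w_\lambda(gh)\ge c\,w_\lambda(g)w_\lambda(h)\qquad(g,h\in\Gamma).
\end{equation}
The constants here and in the Harnack inequality are uniform for $\lambda$ in compact subsets of $(-\infty,\lambda_*]$. Along geodesics, (\ref{super}) can be reversed.

\begin{theorem}[Ancona \cite{Anc1,Anc2}]\label{ancona}
Let $I\subset(-\infty,\lambda_*)$ be compact and $r,R>0$. There exists $C$ such that
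\[
G_\lambda(x,z)\le C\,G_\lambda(x,y)G_\lambda(y,z)
\]
for any $\lambda\in I$ and any points $x,y,z$ at mutual distances at least $r$, with $y$ within distance $R$ of a minimizing geodesic from $x$ to $z$. Moreover, for $\lambda<\lambda_*$ and $\xi\in\partial X$, the limit $K_\lambda(x,\xi)=\lim_{y\to\xi}G_\lambda(x,y)/G_\lambda(o,y)$ exists and is a positive solution of $\Delta f=\lambda f$.
\end{theorem}

Since $\sum_{h\in H}G_\lambda(x,hy)$ is the Green function of $X/H$, the series $\sum_{h\in H}w_\lambda(h)$ converges for $\lambda<\lambda_0(H)$ and diverges for $\lambda>\lambda_0(H)$.

We will also use the following form of entropy rigidity.

\begin{theorem}[\cite{Kat,OAI}]\label{katok}
If $M$ is negatively curved and $J$ is proportional to $\ell$, then $M$ is locally symmetric.
\end{theorem}

Indeed, by Liv\v{s}ic's theorem, the infinitesimal unstable Jacobian is then cohomologous to a constant, so the Liouville measure has maximal entropy. This implies local symmetry by Katok \cite{Kat} in dimension two, and by \cite[Theorem 1.1]{OAI} in higher dimensions.

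\subsection{Schottky subgroups}

Finitely generated subgroups of Schottky subgroups are again Schottky. We will enlarge Schottky subgroups by means of the following standard fact.

\begin{lemma}\label{combination}
Let $H$ be a non-trivial Schottky subgroup and $\gamma\ne e$. There is a conjugate $a$ of a positive power of $\gamma$ such that $\langle H,a\rangle=H*\langle a\rangle$ is a Schottky subgroup.
\end{lemma}

\begin{proof}
The limit set of $H$ is a proper closed subset of $\partial X$. After a conjugation, $\gamma^\pm$ lie outside it. Then $H$ meets trivially the maximal cyclic subgroup containing $\gamma$, which is malnormal and quasiconvex. By Gitik's combination theorem \cite{Git} (see also \cite{Arz}), for large $k$ the subgroup $\langle H,\gamma^k\rangle$ is quasiconvex and equal to $H*\langle\gamma^k\rangle$. Taking $a=\gamma^{2k}$ ensures infinite index.
\end{proof}

In order to treat $\lambda_0$ and $\delta$ simultaneously, we let $(w_u)_{u<u_*}$ stand for either of the families
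\[
w_u(g)\text{ as above, with }u_*=\lambda_*,\qquad\text{or}\qquad w_u(g)=e^{u|g|},\text{ with }u_*=0.
\]
For a subgroup $H$, set
\[
S_H(u)=\sum_{h\in H\smallsetminus\{e\}}w_u(h),\qquad u(H)=\sup\{u<u_*:S_H(u)<\infty\}.
\]
Thus $u(H)=\lambda_0(H)$ for the first family, and $u(H)=-\delta(H)$ for the second.

Fix a Schottky subgroup $F$ with a basis, and a compact $I\subset(-\infty,u_*)$. Reduced words of $F$ trace uniform quasi-geodesics in $X$. By the Morse lemma, (\ref{super}) and Theorem \ref{ancona}, there exists $C\geq1$ such that
\begin{equation}\label{mult}
C^{-1}w_u(g)w_u(h)\le w_u(gh)\le C\,w_u(g)w_u(h)
\end{equation}
for $u\in I$, whenever $g,h\in F$ and there is no cancellation in $gh$. Summing (\ref{mult}) over alternating products gives the next lemma. Estimates of this type are classical for Poincar\'e series of free products, see for instance \cite{DOP}.

\begin{lemma}\label{free}
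Let $A,B$ be subgroups of $F$ such that no cancellation occurs in any product of an element of $A$ and an element of $B$, in either order. Let $u\in I$ be such that $S_A(u)$ and $S_B(u)$ are finite. Then $S_{A*B}(u)$ is finite if $S_A(u)S_B(u)<C^{-2}$, and infinite if $S_A(u)S_B(u)>C^2$. Moreover, if $A$ is fixed and $S_B(u)\to0$, then $S_{A*B}(u)\to S_A(u)$.
\end{lemma}

\section{Green lengths}\label{Green}

For $\gamma\ne e$ and $\lambda<\lambda_*$, the \emph{Green length} of $\gamma$ is
\[
\ell_\lambda(\gamma)=-\lim_{k\to\infty}\frac1k\log w_\lambda(\gamma^k).
\]
This is the translation length for a Green metric in the sense of \cite{BHM}. In negative curvature, these numbers are, up to a factor, the periods of the potentials studied in \cite{LL}. By (\ref{mult}) for $F=\langle\gamma\rangle$, the limit exists and
\begin{equation}\label{cyclic}
w_\lambda(\gamma^k)\asymp e^{-|k|\ell_\lambda(\gamma)}\qquad(k\in\Z),
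\end{equation}
locally uniformly in $\lambda$. Since $\lambda_0(\langle\gamma\rangle)=\lambda_*$, we have $\ell_\lambda(\gamma)>0$. Clearly $\ell_\lambda(\gamma^k)=|k|\ell_\lambda(\gamma)$. By the Harnack inequality, $\ell_\lambda$ is invariant under conjugation and independent of $o$. Finally, $\ell_\lambda(\gamma)$ is concave in $\lambda$, and hence locally Lipschitz.

Fix $\gamma$ and set $Y=X/\langle\gamma\rangle$. The group $\langle\gamma\rangle$ acts properly and cocompactly on $\bar X\smallsetminus\{\gamma^\pm\}$. A partition of unity gives a continuous function $t$ on this set with $t\circ\gamma=t+1$. We smooth $t$ on $X$ by an invariant kernel of small support. Since unit balls shrink to points as they approach $\partial X$, the gradient of $t$ then tends to zero at infinity in $Y$. Write $K^\pm=K_\lambda(\cdot,\gamma^\pm)$.

\begin{proposition}\label{analytic}
The function $\lambda\mapsto\ell_\lambda(\gamma)$ is real analytic on $(-\infty,\lambda_*)$. For any function $t$ with the above properties,
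\begin{equation}\label{derivative}
-\frac{d}{d\lambda}\ell_\lambda(\gamma)=\frac{\int_YK^+K^-}{\int_Y\langle K^-\grad K^+-K^+\grad K^-,\grad t\rangle}.
\end{equation}
\end{proposition}

\begin{proof}
For $s\in\mathbb{C}$, let $L_s=e^{st}\Delta e^{-st}$ be the operator on $Y$ defined by the bilinear form
\[
q_s(f,h)=\int_Y\langle\grad f-sf\grad t,\grad h+sh\grad t\rangle
\]
on $H^1(Y)$. This is a holomorphic family of type (B) in the sense of \cite[Chapter VII]{Kato}, and the transpose of $L_s$ is $L_{-s}$. Since $\grad t$ vanishes at infinity, $L_s-\Delta\colon H^1(Y)\to H^{-1}(Y)$ is compact. As $\lambda_0(Y)=\lambda_*$, the analytic Fredholm theorem shows that the spectrum of $L_s$ in $\{\operatorname{Re}z<\lambda_*\}$ consists of isolated eigenvalues of finite multiplicity.

Fix $\lambda<\lambda_*$ and set $s=\ell_\lambda(\gamma)$. We claim that $\lambda$ is an algebraically simple eigenvalue of $L_s$. Computing $K^\pm$ along the sequence $\gamma^{\pm k}o$, we obtain $K^\pm\circ\gamma=e^{\pm s}K^\pm$. Therefore
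\[
f=e^{st}K^-\quad\text{and}\quad h=e^{-st}K^+
\]
are positive functions on $Y$ with $L_sf=\lambda f$ and $L_{-s}h=\lambda h$. Choose a fundamental domain which is relatively compact in $\bar X\smallsetminus\{\gamma^\pm\}$. On it, $t$ is bounded, and minimizing geodesics from its points to $\gamma^{\pm k}o$ pass within bounded distance of $o$. Theorem \ref{ancona} gives $K^\pm\le CG_\lambda(\cdot,o)$ there, outside a ball about $o$. By the Harnack inequality, outside this ball $G_\lambda(\cdot,o)$ is bounded by a multiple of $(\Delta-\lambda)^{-1}1_{B(o,1)}\in L^2(X)$. Since $\|\grad K^\pm\|\le CK^\pm$, we conclude that $f,h\in H^1(Y)$.

Let $\varphi\in H^1(Y)$ be a non-zero real solution of $L_s\varphi=\lambda\varphi$. Kato's inequality gives $(L_s-\lambda)|\varphi|\le0$. The pairing of this distribution with the positive function $h$ is zero, so the distribution vanishes. By the strong maximum principle, $\varphi$ has no zeros. Hence the eigenspace is spanned by $f$. Since $\int_Yfh>0$, the function $f$ is not in the range of $L_s-\lambda$. This proves the claim.

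By analytic perturbation theory, for $s'$ near $s$ the operator $L_{s'}$ has exactly one eigenvalue $\Lambda(s')$ near $\lambda$, and $\Lambda$ is analytic. The claim and the continuity of Green lengths give $\Lambda(\ell_{\lambda'}(\gamma))=\lambda'$ for $\lambda'$ near $\lambda$. As $\ell_{\lambda'}(\gamma)$ is locally Lipschitz, this forces $\Lambda'(s)\ne0$. So the Green length is the local inverse of $\Lambda$, and is analytic. Finally,
\[
\Lambda'(s)\int_Yfh=(\partial_sq_s)(f,h)=\int_Y\langle K^+\grad K^--K^-\grad K^+,\grad t\rangle,
\]
which is (\ref{derivative}).
\end{proof}

For very negative $\lambda$, the Green length approaches the Riemannian one. We obtain the first two terms of the usual WKB expansion by means of barriers.

\begin{proposition}\label{asymptotics}
There exists $C_0$ such that $\tau\ell(\gamma)\le\ell_{-\tau^2}(\gamma)\le(\tau+C_0)\ell(\gamma)$ for any $\tau>0$. If $M$ is negatively curved, then
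\[
\ell_{-\tau^2}(\gamma)=\tau\ell(\gamma)+\tfrac12J(\gamma)+o(1)\qquad\text{as }\tau\to\infty.
\]
\end{proposition}

\begin{proof}
Write $G=G_{-\tau^2}(\cdot,o)$ and $r=d(\cdot,o)$. By Laplacian comparison, $-\Delta r\le C_0$ weakly on $\{r>1\}$. Thus $e^{-(\tau+C_0)r}$ is a subsolution of $\Delta+\tau^2$ there. It vanishes at infinity, so the maximum principle yields
\begin{equation}\label{lower}
G\ge c_\tau e^{-(\tau+C_0)r}.
\end{equation}
On the other hand, let $v=(\Delta+\tau^2)^{-1}1_{B(o,1)}$ and $0<\sigma<\tau$. Testing the equation with $e^{2\sigma\min(r,T)}v$ and letting $T\to\infty$ shows that $e^{\sigma r}v\in L^2(X)$. By the Harnack inequality, $G\le Ce^{-\sigma r}$ for large $r$. The first assertion follows.

Suppose now that $M$ is negatively curved, and write $\ell=\ell(\gamma)$, $J=J(\gamma)$. Let $c$ be the axis of $\gamma$, with $\gamma c(x)=c(x+\ell)$, and take $o=c(0)$. Let $b_\pm$ be the Busemann functions of $\gamma^\pm$ vanishing at $o$, so that $b_\pm(c(x))=\mp x$. They are $C^2$ and have bounded Laplacian. The function $m=-\Delta b_-$ is positive and $\gamma$-invariant, and $J=\int_0^\ell m(c(x))\,dx$. Consider also the $\gamma$-invariant, non-negative functions
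\[
\beta=b_-+b_+,\qquad\theta=\langle\grad b_-,\grad\beta\rangle=1+\langle\grad b_-,\grad b_+\rangle.
\]
The function $\theta$ vanishes only on the axis and tends to $2$ at infinity in $Y$. The function $m-m\circ c\circ b_-$ is bounded and continuous on $Y$, and vanishes on the axis. Hence, given $\varepsilon>0$, there exists $A\ge C_0$ with
\[
|m-m\circ c\circ b_-|\le\varepsilon+2A\theta.
\]
Define
\[
\psi_\pm=\exp\Big(-\tau b_--\frac12\int_0^{b_-}m(c(x))\,dx\mp(\varepsilon b_-+A\beta)\Big).
\]
Then $\psi_\pm\circ\gamma=e^{-\sigma_\pm}\psi_\pm$, where $\sigma_\pm=\tau\ell+J/2\pm\varepsilon\ell$. A direct computation gives
\[
\frac{(\Delta+\tau^2)\psi_\pm}{\psi_\pm}=\tau\big(m-m\circ c\circ b_-\mp2(\varepsilon+A\theta)\big)+O(1),
\]
with an error that is bounded on $X$ and independent of $\tau$. So, for large $\tau$, the function $\psi_-$ is a supersolution and $\psi_+$ is a subsolution.

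By minimality, $G\le C\psi_-$ outside $B(o,1)$. Evaluating at $\gamma^ko$ gives $\ell_{-\tau^2}(\gamma)\ge\sigma_-$.

For the upper bound, let $\Omega=\{b_-> b_+\}$. Since $o$ lies on the geodesic from $\gamma^-$ to $\gamma^+$, hyperbolicity gives $\max(b_-,b_+)\ge r-C$. Thus $b_-\geq\max(0,r-C)$ in $\Omega$, and $\psi_+$ vanishes at infinity in $\Omega$. On $\partial\Omega$ we have $\beta=2b_-$, so that $\psi_+\le e^{-(\tau+2A)b_-}\le C_\tau G$, by (\ref{lower}). The maximum principle extends the inequality $\psi_+\le C_\tau G$ to $\Omega$. Evaluating at $\gamma^ko$ gives $\ell_{-\tau^2}(\gamma)\le\sigma_+$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

On a surface, the Green lengths near $\lambda=0$ already determine the metric.

\begin{proposition}\label{surface}
Let $M$ be a surface of higher genus, with metric $\rho g_0$, where $g_0$ is hyperbolic. Then $\ell_0$ is the marked length spectrum of $g_0$, and
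\[
-\frac{d}{d\lambda}\Big|_{\lambda=0}\ell_\lambda(\gamma)=\mathcal I\rho(\gamma):=\frac1\pi\int_Y\frac{\rho}{\cosh^2r}\,dA_0,
\]
where $r$ is the signed $g_0$-distance to the axis of $\gamma$. The linear map $\mathcal I$ is injective on $C^\infty(M)$, and $\mathcal I1=\ell_0$.
\end{proposition}

\begin{proof}
The function $G_0$ is conformally invariant, so it equals $\frac1{2\pi}\log\coth(d_0/2)$, where $d_0$ is the distance of $g_0$. This identifies $\ell_0$. In Fermi coordinates, $g_0=dr^2+\cosh^2r\,dx^2$, and $K^\pm=e^{\pm x}/\cosh r$ up to constant factors. The denominator of (\ref{derivative}) is conformally invariant. With $t=x/\ell_0(\gamma)$, it equals $2\int_\R\cosh^{-3}r\,dr=\pi$. This proves the formula. Also $\mathcal I1=\ell_0$, since $\int_\R\cosh^{-1}r\,dr=\pi$.

Let $\varphi$ be an eigenfunction of $(M,g_0)$ with eigenvalue $\nu\geq0$. Its integral with respect to $x$ over one period solves $E''+\tanh r\,E'+\nu E=0$. Let $E$ be the even solution with $E(0)=1$. Since $(E')^2+\nu E^2$ is non-increasing in $|r|$, we have $|E|\le1$, and $E'$ is bounded. Setting $I_\nu(s)=\int_\R E(r)\cosh^{1-s}r\,dr$, we obtain
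\[
\pi\,\mathcal I\varphi(\gamma)=I_\nu(2)\int_\gamma\varphi,
\]
where the last integral is over the closed $g_0$-geodesic. The identity
\[
\Delta_0\cosh^{-s}r=s(1-s)\cosh^{-s}r+s^2\cosh^{-s-2}r
\]
and integration by parts give $s^2I_\nu(s+2)=(\nu+s(s-1))I_\nu(s)$ for $s\ge2$. As $I_\nu(s)>0$ for large $s$, it follows that $0<I_\nu(2)\le\pi$.

Now expand $f\in C^\infty(M)$ in eigenfunctions, $f=\sum_jf_j\varphi_j$. If $\mathcal If=0$, then the smooth function $\sum_jI_{\nu_j}(2)f_j\varphi_j$ integrates to zero over every closed geodesic. Such a function vanishes, by Guillemin and Kazhdan \cite{GK}. Hence $f=0$.
\end{proof}

\section{Spectrum of Schottky covering spaces}\label{Spectrum}

We first need a Schottky covering space whose bottom of spectrum is not maximal. The normal covering spaces provided by \cite{Pol} are not of this kind, since non-trivial normal subgroups have full limit set. In constant curvature, the statement amounts to $\delta(H)>\mu/2$, and examples of this type go back to Beardon \cite{Bea}. For free quasiconvex subgroups with exponents up to $\mu/2$ in general hyperbolic groups, see \cite{CLWY}.

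\begin{proposition}\label{existence}
There exists a Schottky subgroup $H$ with $\lambda_0(H)<\lambda_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: An inequality on annuli.} Let $A_j=\{j\le d(o,\cdot)<j+1\}$ and
\[
Q(f)=\int_X(\|\grad f\|^2-\lambda_*f^2)\ge0.
\]
We claim that for any $T>0$ there are $j$ and a compactly supported Lipschitz function $f$ with
\begin{equation}\label{annulus}
\int_{A_j}f^2>TQ(f).
\end{equation}
Suppose that this fails for some $T$. Given $m\in\mathbb N$ and $i\geq0$, let $\chi_i=\cos\frac{\pi}{2m}(d(o,\cdot)-im)$ where $|d(o,\cdot)-im|\le m$, and $\chi_i=0$ elsewhere. Then $\sum\chi_i^2=1$ and $\sum\|\grad\chi_i\|^2\le(\pi/2m)^2$. Each $\chi_i$ vanishes outside at most $2m$ annuli. Thus, for any $f$,
\[
\int_Xf^2\le2mT\sum_iQ(\chi_if)\le2mT\Big(Q(f)+\frac{\pi^2}{4m^2}\int_Xf^2\Big).
\]
Since $\inf_f Q(f)/\int f^2=0$, this is impossible for large $m$.

\emph{Step 2: Schottky subgroups attached to an annulus.} Let $\kappa$ be such that Gromov products satisfy $(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\kappa$. We use the standard fact that a sequence of points with
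\begin{equation}\label{chain}
(x_{i-1}|x_{i+1})_{x_i}\le D,\qquad d(x_i,x_{i+1})\ge2D+2\kappa+1
\end{equation}
satisfies $d(x_0,x_m)\ge m$. Indeed, $(x_0|x_{i+1})_{x_i}\le D+\kappa$ by induction.

Choose $a_1,a_2\in\Gamma$ with disjoint pairs of fixed points. There exists $D_0$ such that $(a_1^io|a_2^ko)_o\le D_0$ for all $i,k\in\Z$, and $(a_n^io|a_n^{-k}o)_o\le D_0$ for all $i,k\ge0$ and $n=1,2$. Set $D=D_0+2\kappa$. Passing to powers, we may assume that $|a_n|\ge2D+2\kappa+1$. By hyperbolicity, for any $g\in\Gamma$ there is $a(g)\in\{a_1,a_2\}$ with
\begin{equation}\label{adapted}
(g^{-1}o|a(g)^ko)_o\le D_0+\kappa\qquad\text{for all }k\in\Z.
\end{equation}

Let $R$ be the diameter of $M$, let $\mathcal F\subset\bar B(o,R)$ be a fundamental domain, and set $L=2D+2\kappa+2R+2$. Let $V_j$ be the finite set of $g\in\Gamma$ such that $g\mathcal F$ meets $A_j$. Consider a subset $U\subset V_j$ for which the points $go$, $g\in U$, are at mutual distances at least $L$. For distinct $g,h\in U$, we have $|h|-|g|\le2R+1$, and hence
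\[
(g^{-1}o|g^{-1}ho)_o\ge(L-2R-1)/2>D.
\]
Together with (\ref{adapted}), this gives $(g^{-1}ho|a(g)^ko)_o\le D$ for all $k\in\Z$.

Set $s_g=ga(g)g^{-1}$. A reduced word in the $s_g$, $g\in U$, has the form
\begin{equation}\label{word}
g_1\cdot a(g_1)^{k_1}(g_1^{-1}g_2)a(g_2)^{k_2}\cdots(g_{m-1}^{-1}g_m)a(g_m)^{k_m}\cdot g_m^{-1},
\end{equation}
with $g_i\ne g_{i+1}$ and $k_i\ne0$. The middle part, read in steps $a(g_i)^{\pm1}$ and $g_i^{-1}g_{i+1}$, traces a sequence satisfying (\ref{chain}). So a reduced word of length $n$ moves $o$ by at least $n-2\max_U|g|$. Hence the $s_g$ freely generate a quasiconvex subgroup. If $U$ has at least two elements, then $H_U=\langle s_g^2:g\in U\rangle$ has infinite index in it, and is a Schottky subgroup.

\emph{Step 3: Divergence.} Any $V_j$ is a disjoint union of at most $N$ sets $U$ as in Step 2, where $N$ is the number of $g\in\Gamma$ with $|g|<L$. Given $T$, take $j$ and $f$ as in (\ref{annulus}). For one of these sets, $E=U\mathcal F$ satisfies $\int_Ef^2>(T/N)Q(f)$. This strict inequality persists if $\lambda_*$ is replaced in $Q$ by a sufficiently close $\lambda\in(0,\lambda_*)$. Therefore
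\[
\|1_E(\Delta-\lambda)^{-1}1_E\|>T/N.
\]
Decompose this operator into blocks corresponding to $g\mathcal F\times h\mathcal F$. The diagonal blocks have norm at most $\sup_{x\in\mathcal F}\int_{\mathcal F}G_{\lambda_*}(x,y)\,dy<\infty$. On the other blocks, $G_\lambda\le Cw_\lambda(g^{-1}h)$, by the Harnack inequality. Let $W$ be the symmetric matrix indexed by $U$ with zero diagonal and off-diagonal entries $w_\lambda(g^{-1}h)$. We obtain
\[
T/N\le C(1+\|W\|),
\]
with $C$ independent of $T$, $U$ and $\lambda$.

The words (\ref{word}) with all $k_i=2$ are distinct elements of $H_U$. By (\ref{super}), the total weight of those with a given $m$ is at least
\[
c'c^m\sum_{g,h\in U}(W^{m-1})_{gh}\ge c'c^m\|W\|^{m-1}.
\]
Here $c'>0$ does not depend on $m$, and $c>0$ depends only on $M$, $o$, $a_1$ and $a_2$. For large $T$ we have $c\|W\|>1$. Then $U$ has at least two elements and $S_{H_U}(\lambda)=\infty$, so that $\lambda_0(H_U)\le\lambda<\lambda_*$.
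\end{proof}

Such a covering space reacts to the addition of a long generator, and the size of the reaction is given by the Green length.

\begin{proposition}\label{perturbation}
Let $H$ and $H*\langle a\rangle$ be Schottky subgroups, with $\lambda=\lambda_0(H)<\lambda_*$. Set $H_k=H*\langle a^k\rangle$. Then, as $k\to\infty$,
\[
\lambda_0(H)-\lambda_0(H_k)\asymp e^{-k\ell_\lambda(a)}\qquad\text{and}\qquad\delta(H_k)-\delta(H)\asymp e^{-k\delta(H)\ell(a)}.
\]
\end{proposition}

\begin{proof}
The group $H$ is not cyclic, so $\delta(H)>0$. Thus $u_0=u(H)<u_*$ for both families $(w_u)$. Let $l(u)=-\lim_k\frac1k\log w_u(a^k)$, which is $\ell_u(a)$ or $-u\ell(a)$. In both cases $l$ is positive and locally Lipschitz. We have to prove that $u_0-u(H_k)\asymp\varepsilon_k$, where $\varepsilon_k=e^{-kl(u_0)}$.

We use a basis of $H*\langle a\rangle$ consisting of $a$ and a basis of $H$. The constants below are uniform for $u$ in a compact interval $[u_0-1,u_1]$, where $u_0<u_1<u_*$. Let $Z_m(u)$ be the sum of $w_u(h)$ over all $h\in H$ of word length $m$. From (\ref{mult}) we get $Z_{m+n}\le CZ_mZ_n$. Any two reduced words can be joined, by one additional letter, to a reduced word. Hence also $Z_mZ_n\le CZ_{m+n+1}\le C'Z_{m+n}$. It follows that
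\[
Z_m(u)\asymp e^{mp(u)},\qquad\text{where }p(u)=\lim_m\frac1m\log Z_m(u).
\]
The function $p$ is finite and convex, since sums of log-convex functions are log-convex. Moreover, $S_H(u)<\infty$ if and only if $p(u)<0$. So $p<0$ to the left of $u_0$, and $p(u_0)=0$ by continuity. Convexity now gives $-p(u)\asymp u_0-u$, and therefore
\[
S_H(u)\asymp\frac1{u_0-u}\qquad\text{for }u_0-1\le u<u_0.
\]
On the other hand, $S_{\langle a^k\rangle}(u)\asymp e^{-kl(u)}$, as in (\ref{cyclic}).

Fix $T>0$ and take $u=u_0-T\varepsilon_k$. Since $l$ is locally Lipschitz and $k\varepsilon_k\to0$, we have $e^{-kl(u)}/\varepsilon_k\to1$. Hence, for large $k$,
\[
S_H(u)\,S_{\langle a^k\rangle}(u)\asymp1/T,
\]
with constants independent of $T$. By Lemma \ref{free}, $S_{H_k}(u)$ is finite if $T$ is large, and infinite if $T$ is small. This is the assertion.
\end{proof}

\begin{corollary}\label{uniqueness}
Let $\Sigma$ be the set of all numbers $\lambda_0(H)<\lambda_*$, where $H$ is a Schottky subgroup. A real analytic function on $(-\infty,\lambda_*)$ which vanishes on $\Sigma$ is identically zero.
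\end{corollary}

\begin{proof}
By Proposition \ref{existence}, $\Sigma$ is not empty. By Lemma \ref{combination} and Proposition \ref{perturbation}, each of its points is an accumulation point of $\Sigma$.
\end{proof}

\section{Rigidity of Riemannian manifolds}\label{Rigidity}

We now combine the two preceding sections, beginning with the inverse problem.\medskip

\noindent\emph{Proof of Theorem \ref{length}:} Cyclic subgroups are Schottky, so $\lambda_*$ is the same for $M$ and $M'$, and so is $\Sigma$. Let $\lambda=\lambda_0(H)\in\Sigma$ and $\gamma\ne e$, and choose $a$ as in Lemma \ref{combination}. Proposition \ref{perturbation} gives
\[
\ell_\lambda(a)=-\lim_k\frac1k\log\big(\lambda_0(H)-\lambda_0(H*\langle a^k\rangle)\big),
\]
and the right-hand side is the same for both manifolds. Hence $\ell_\lambda(\gamma)=\ell'_\lambda(\gamma)$ for any $\lambda\in\Sigma$. By Proposition \ref{analytic} and Corollary \ref{uniqueness},
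\begin{equation}\label{equal}
\ell_\lambda=\ell'_\lambda\qquad\text{for all }\lambda<\lambda_*.
\end{equation}
The assertions follow from Proposition \ref{asymptotics}.\qed\medskip

\noindent\emph{Proof of Theorem \ref{isometry}:} Suppose first that $M,M'$ are surfaces, with metrics $\rho g_0$ and $\rho'g_0'$. By (\ref{equal}) and Proposition \ref{surface}, the hyperbolic metrics $g_0$ and $g_0'$ have the same marked length spectrum. So we may identify them by an isometry compatible with the identification of the fundamental groups. Differentiating (\ref{equal}) at $\lambda=0$ gives $\mathcal I\rho=\mathcal I\rho'$, and hence $\rho=\rho'$.

In the second case, the marked length spectra agree by Theorem \ref{length}. A closed, negatively curved manifold with the marked length spectrum of a locally symmetric one is isometric to it. This is due to Hamenst\"adt \cite{Ham}, using \cite{BCG}, in dimensions at least three, and is contained in \cite{Ota,Cro} in dimension two.\qed\medskip

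\noindent\emph{Proof of Theorem \ref{green}:} By Theorem \ref{katok}, there are $\gamma_1,\gamma_2\ne e$ such that
\[
D=J(\gamma_1)\ell(\gamma_2)-J(\gamma_2)\ell(\gamma_1)\ne0.
\]
For $\lambda=-\tau^2\to-\infty$, Proposition \ref{asymptotics} gives
\begin{align*}
\ell_\lambda(\gamma_1)\ell(\gamma_2)-\ell_\lambda(\gamma_2)\ell(\gamma_1)&=D/2+o(1),\\
\ell_\lambda(\gamma_1)J(\gamma_2)-\ell_\lambda(\gamma_2)J(\gamma_1)&=-\tau D+o(1).
\end{align*}
Both left-hand sides are analytic on $(-\infty,\lambda_*)$ and non-zero for very negative $\lambda$. So they have finitely many zeros in $(-\infty,\lambda_1]$.\qed\medskip

\noindent\emph{Proof of Theorem \ref{main}:} Formula (\ref{EPS}) shows that (i) implies (ii) and (iii). Suppose that $M$ is not locally symmetric. Then $\ell_\lambda$ is not proportional to $\ell$ for some $\lambda<\lambda_*$. In negative curvature, this follows from Theorem \ref{green}. On a surface, we would otherwise have $\ell_\lambda=c(\lambda)\ell_0$ for all $\lambda$. Proposition \ref{surface} would give $\mathcal I\rho=-c'(0)\,\mathcal I1$, so that $\rho$ would be constant.

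Thus, for suitable $\gamma_1,\gamma_2$, the analytic function $\ell_\lambda(\gamma_1)/\ell(\gamma_1)-\ell_\lambda(\gamma_2)/\ell(\gamma_2)$ is not identically zero. By Corollary \ref{uniqueness}, it is non-zero at some $\lambda=\lambda_0(H)\in\Sigma$, and we may assume that it is negative there. Applying Lemma \ref{combination} twice, we find a Schottky subgroup $F_0=H*\langle a\rangle*\langle b\rangle$ with
\[
\frac{\ell(b)}{\ell(a)}<\frac{\ell_\lambda(b)}{\ell_\lambda(a)}.
\]
Choose positive integers $p,q$ with $p/q$ strictly between these numbers, and replace $a,b$ by $a^p,b^q$. Then $\ell(a)>\ell(b)$ and $\ell_\lambda(a)<\ell_\lambda(b)$. By Proposition \ref{perturbation}, for large $k$ the subgroups $A_0=H*\langle a^k\rangle$ and $B_0=H*\langle b^k\rangle$ satisfy
\[
\delta(A_0)<\delta(B_0)\qquad\text{and}\qquad\lambda_0(A_0)<\lambda_0(B_0).
\]
So (iii) fails.

To show that (ii) fails, we enlarge both groups until their exponents meet. Fix $\lambda'$ with $\lambda_0(A_0)<\lambda'<\lambda_0(B_0)$. We construct increasing sequences of Schottky subgroups $A_j,B_j\subset F_j$ with $\delta(A_j)<\delta(B_j)$. Setting $s_i=\delta(B_i)+2^{-i}$, we require that the series
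\begin{equation}\label{series}
\sum_{g\in A_j}e^{-s_i|g|},\qquad\sum_{g\in B_j}e^{-s_i|g|}\quad(0\le i\le j),\qquad\sum_{g\in B_j}w_{\lambda'}(g)
\end{equation}
converge, the last one being formed with the Green function. This holds for $j=0$.

Given the $j$-th stage, choose a Schottky subgroup $F_{j+1}=F_j*\langle c\rangle$ by Lemma \ref{combination}, and set
\[
B_{j+1}=B_j*\langle c^k\rangle,\qquad A_{j+1}=A_j*c^mB_jc^{-m}.
\]
Lemma \ref{free} applies to both products. For large $k$, Proposition \ref{perturbation} gives $\delta(B_{j+1})>\delta(B_j)$. We fix $k$ so large that, in addition, each series over $B_j$ in (\ref{series}) increases by less than $2^{-j}$ when $B_j$ is replaced by $B_{j+1}$. Next, for any $s>\delta(B_j)$, the sum of $e^{-s|g|}$ over the non-trivial elements of $c^mB_jc^{-m}$ tends to zero as $m\to\infty$, by (\ref{mult}). Hence, for large $m$, each series over $A_j$ in (\ref{series}) increases by less than $2^{-j}$ as well. Applying the same argument to some $s$ strictly between $\delta(B_j)$ and $\delta(B_{j+1})$, we also arrange that
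\[
\delta(B_j)\le\delta(A_{j+1})\le s<\delta(B_{j+1}).
\]
The new series with exponent $s_{j+1}$ converge automatically. This completes the induction.

Let $A=\bigcup_j A_j$ and $B=\bigcup_j B_j$. All the series (\ref{series}) remain convergent for $A$ and $B$. Therefore $\delta(A)$ and $\delta(B)$ both lie in $[\delta(B_i),s_i]$ for every $i$, so they are equal. On the other hand,
\[
\lambda_0(A)\le\lambda_0(A_0)<\lambda'\le\lambda_0(B).
\]
So (ii) fails.\qed\medskip

We close by showing that hyperbolicity of the fundamental group, which suffices for Theorem \ref{length}, does not suffice for Theorems \ref{main} and \ref{isometry}.

\begin{example}
Let $(N,g_0)$ be a closed, orientable hyperbolic surface. Let $\varphi$ be a positive smooth function on the round sphere $S^2$ which takes two different constant values on two non-empty open sets. Endow $M=S^2\times N$ with the metric $g_{S^2}+\varphi^2g_0$. Its scalar curvature is not constant, so $M$ is not locally symmetric. For any subgroup $H$ of $\pi_1(M)=\pi_1(N)$, separation of variables gives
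\[
\lambda_0(X/H)=\inf_{f}\frac{\int_{S^2}\big(\|\grad f\|^2\varphi^2+\lambda_0(\tilde N/H)f^2\big)}{\int_{S^2}f^2\varphi^2}.
\]
Choosing $o$ over a minimum point of $\varphi$, we see that $\delta(H)$ is the critical exponent of $H$ on $\tilde N$, divided by $\min\varphi$. By (\ref{EPS}) for $N$, the manifold $M$ satisfies (ii) and (iii) of Theorem \ref{main}.
\end{example}

\begin{example}
Let $M$ be as in Theorem \ref{length}, and endow $S^2$ with any Riemannian metric. Then $\lambda_0((X/H)\times S^2)=\lambda_0(X/H)$ for every subgroup $H$ of $\Gamma$. Varying the metric of $S^2$, we obtain non-isometric metrics on $M\times S^2$ for which all corresponding covering spaces have the same bottom of spectrum.
\end{example}

\end{document}
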